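\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf 1}
\newcommand{\noi}{\noindent}
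\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Sharp unconditional well-posedness of the quadratic NLS]
{Sharp unconditional well-posedness in $L^2$ of the periodic nonlinear Schr\"odinger equation with a quadratic nonlinearity $|u|^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonlinear Schr\"odinger equation; unconditional uniqueness; convex integration}

\begin{abstract}
We show that the nonlinear Schr\"odinger equation on $\T^d$ with the nonlinearity $|u|^2$ is unconditionally locally well-posed in $L^2$ if and only if $d\le 2$. On $\T^2$, every weak solution in $L^\infty_tL^2_x$ agrees with the solution constructed by Liu and Oh, which was known to be unique only in an auxiliary space. For $d\ge3$, every smooth initial datum, zero included, gives rise to infinitely many solutions in $C_tL^2_x$. On $\T^3$, the same holds for every datum in $L^2$. Uniqueness comes from the geometry of the nearly resonant frequencies, and non-uniqueness from a convex integration scheme built on Riesz products.
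\end{abstract}

\maketitle

\section{Introduction}

This paper concerns uniqueness for the quadratic nonlinear Schr\"odinger equation (NLS) on the torus $\T^d=(\R/2\pi\Z)^d$:
\begin{equation}\label{qNLS}
\begin{cases}
i\partial_tu+\Delta u=|u|^2\\
u|_{t=0}=u_0.
\end{cases}
\end{equation}
The nonlinearity is an integrable function as soon as $u(t)\in L^2$. Accordingly, a \emph{weak solution} on $[0,T]$ is a function $u\in L^\infty([0,T];L^2(\T^d))$ such that
\begin{equation}\label{Duh}
u=e^{it\Delta}u_0+\I(|u|^2),\qquad \I F(t):=-i\int_0^te^{i(t-t')\Delta}F(t')\,dt',
\end{equation}
in $C([0,T];H^{-d}(\T^d))$. These are the distributional solutions in $L^\infty_tL^2_x$, and they are weakly continuous in $L^2$. Negative times are covered by the symmetry $u(t)\mapsto\cj{u(-t)}$.

On $\T^2$, the work of Bourgain \cite{B93} gives local well-posedness of \eqref{qNLS} in $H^s$ for $s>0$, and Kishimoto \cite{Kishi1} showed ill-posedness for $s<0$. Liu and Oh \cite{LO} settled the endpoint $s=0$ by a bilinear estimate in the $X^{s,b}$-spaces. The linear theory has since advanced considerably. Herr and Kwak \cite{HK} found the sharp $L^4$-Strichartz estimate on $\T^2$. Very recently, Yang \cite{Yang} obtained the subcritical Strichartz estimates without loss conjectured in \cite{B93}; see the account in \cite[Section 1]{Wei}. They include
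\begin{equation}\label{L3}
\|e^{it\Delta}f\|_{L^3([0,1]\times\T^3)}\les\|f\|_{L^2(\T^3)},
\end{equation}
so that \eqref{qNLS} can be solved by contraction in $L^2(\T^3)$ as well.

These arguments yield uniqueness only in an auxiliary space such as $X^{0,b}$ or $L^3_{t,x}$. Following Kato \cite{Kato}, well-posedness in $H^s$ is called \emph{unconditional} if uniqueness holds in all of $C_tH^s_x$. See \cite{HS,Kishi2} for results of this type for gauge-invariant NLS on tori. For quadratic nonlinearities, Shen \cite{Shen} proved unconditional uniqueness in $H^{\frac d2-2}(\T^d)$, $d\ge6$. In the opposite direction, Christ \cite{Christ} constructed non-unique solutions of cubic and quadratic NLS on $\T$ in negative Sobolev spaces, and Peng \cite{Peng} constructed non-unique singular solutions of the cubic NLS on $\T$ by convex integration. In both works the nonlinearity has to be given a generalized meaning. See \cite{GMPR,QZ} for related results on the generalized KdV and semilinear wave equations.

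We decide, in every dimension, whether \eqref{qNLS} is unconditionally well-posed in $L^2$. Let $\F\ell^1(\T^d)\supset C^\infty(\T^d)$ denote the space of absolutely convergent Fourier series.

\begin{theorem}\label{THM:main}
The quadratic NLS \eqref{qNLS} is unconditionally locally well-posed in $L^2(\T^d)$ if and only if $d\le2$. More precisely, the following hold.

\smallskip\noi
\textup{(i)} Let $d\le2$ and $u_0\in L^2(\T^d)$. For any $T>0$, there is at most one weak solution on $[0,T]$. For some $T=T(\|u_0\|_{L^2})>0$ this solution exists, lies in $C([0,T];L^2)$, and depends continuously on $u_0$.

\smallskip\noi
\textup{(ii)} Suppose that either
\[
\textup{(A)}\ \ d\ge3\text{ and }u_0\in\F\ell^1(\T^d),\qquad\text{or}\qquad \textup{(B)}\ \ d=3\text{ and }u_0\in L^2(\T^3).
\]
Then, for every sufficiently small $T>0$, there are infinitely many weak solutions in $C([0,T];L^2(\T^d))$. The solution given by the contraction argument is a limit of other solutions in this space.
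\end{theorem}

In (i), existence and continuous dependence are due to \cite{LO}, and the new assertion is uniqueness. The estimate \eqref{L3}, which comes from a recent preprint, is used only in case (B). Part (i) and case (A), and hence the dichotomy itself, do not depend on it.

As in Zhou's work \cite{Zhou} on KdV, we prove uniqueness by showing that a weak solution automatically has some $X^{s,b}$-regularity. Here, no spatial derivative can be spared.

\begin{proposition}\label{PROP:reg}
Let $0<T\le1$, and let $u$ be a weak solution to \eqref{qNLS} on $[0,T]\times\T^2$. Then $\ind_{[0,T]}u\in X^{0,b}$ for every $b<\frac12$.
\end{proposition}

To prove this, we first use $|u|^2\in L^\infty_tL^1_x$ to show that the modulation at frequency $N$ is essentially at most $N^{\frac12}$, and then improve this to $N^{\frac14}$. At that point the only interactions out of control are those in which one frequency is much shorter than another and almost perpendicular to it. They split into one-dimensional systems, indexed by the direction of the short frequency. We close the argument with the observation that these interactions are bounded on each of the relevant lattice lines that miss the origin. See Section \ref{SEC:reg}.

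For non-uniqueness, we solve \eqref{qNLS} with a nonnegative forcing term $R$ and remove $R$ by iteration, in the spirit of \cite{DLS}. If $R=|A|^2$ and $A$ is constant in some rational direction, then $R$ can be replaced by the density of waves with amplitude $A$ travelling rapidly in that direction. These waves are analogues of the Mikado flows of \cite{DS}. They solve the equation only up to a resonant error, which oscillation does not make small. We therefore spread them over many lacunary frequencies and sustain them by a new forcing term made of Riesz products, using the classical interpolation property of such products \cite{Zyg}. The new forcing term is nonnegative and small in $L^1$. Each Riesz product depends on only two linear forms in $x$, so the procedure can be repeated when $d\ge3$. See Section \ref{SEC:non}.

\begin{remark}
(i) The regularity in Theorem \ref{THM:main}\,(i) cannot be lowered, since $|u|^2$ is not defined as a distribution on $H^s$ for $s<0$. Together with \cite{Kishi1,LO}, the theorem shows that \eqref{qNLS} is unconditionally locally well-posed in $H^s(\T^2)$ exactly when $s\ge0$.

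\smallskip\noi
(ii) On $\T^3$, the scaling-critical regularity is $-\frac12$. Uniqueness thus fails in a subcritical space in which the contraction argument works.

\smallskip\noi
(iii) Our non-unique solutions are not shown to have any positive Sobolev regularity, and we leave open whether uniqueness holds in $C_tH^s(\T^3)$ for small $s>0$. For $d\ge4$, we do not address existence for general data in $L^2$.
\end{remark}

\section{Notations and preliminary lemmas}

\subsection{Notations}
The torus carries the normalized measure. The letters $N,L$, with or without indices, denote dyadic numbers $\ge1$. The number $\eps>0$ is arbitrarily small and may change from line to line, and implicit constants may depend on it. We set
\[
e_n(t,x)=e^{i(n\cdot x-|n|^2t)}.
\]

Until Section \ref{SEC:non}, we take $d=2$. We identify a function $u=\sum_na_n(t)e_n$ on $\R\times\T^2$ with the sequence $a=(a_n(t))_{n\in\Z^2}$ and write $\|a\|=\|a\|_{L^2_t\ell^2_n}=\|u\|_{L^2_{t,x}}$. The \emph{modulation} $\tau$ is the time frequency of $a$. Let $P_S$ be the restriction to $n\in S$, and let $P_{\le N}=P_{\{|n|\le N\}}$. Fix an even $\phi\in C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[-1,1]$. Let $Q_{\le L}$ be the multiplier $\phi(\tau/L)$, and let $Q_{>L}=1-Q_{\le L}$. Both are bounded on $L^\infty_t\ell^2_n$, uniformly in $L$.

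For $\E\subset\Z^2\times\Z^2$, set
\[
B_\E(a,a')_n(t)=\sum_{p:\,(n,p)\in\E}e^{-2it\,n\cdot p}\,a_{n+p}(t)\,\cj{a'_p(t)}.
\]
When $\E=\Z^2\times\Z^2$, this is the product $u\cj{u'}$. Let $[\E]$ be the best constant in
\begin{equation}\label{tri}
\sum_{(n,p)\in\E}f(n+p)g(n)h(p)\le[\E]\,\|f\|_{\ell^2}\|g\|_{\ell^2}\|h\|_{\ell^2},\qquad f,g,h\ge0.
\end{equation}
Then $[\E]$ is monotone and subadditive in $\E$, and $\|B_\E(a,a')(t)\|_{\ell^2}\le[\E]\,\|a(t)\|_{\ell^2}\|a'(t)\|_{\ell^2}$.

Let $a^\sharp$ be obtained from $a$ by replacing the Fourier transform of each $a_n$ by its absolute value. By Plancherel's theorem, for any $\E$,
\begin{equation}\label{sharp}
\bigg|\int_\R\langle B_\E(a,a'),a''\rangle_{\ell^2}\,dt\bigg|\le\int_{\R\times\T^2}|a^\sharp|\,|(a')^\sharp|\,|(a'')^\sharp|\,dx\,dt,
\end{equation}
where the sequences on the right are viewed as functions of $(t,x)$.

Finally, $\Omega$ denotes a set containing one vector from each pair $\pm\om$ of primitive vectors in $\Z^2$. We will use the elementary inequality
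\begin{equation}\label{det}
|k|\le|\det(\om,\om')|\,|k|\le|\om|\,|\om'\cdot k|+|\om'|\,|\om\cdot k|
\end{equation}
for distinct $\om,\om'\in\Omega$ and $k\in\R^2$.

\subsection{Preliminary lemmas}
We call a pair \emph{nearly resonant} if it belongs to
\[
\NN=\big\{(n,p)\in\Z^2\times\Z^2:|n\cdot p|\le\max(|n|,|p|)\big\}.
\]
The first lemma is a variant of the angular argument in \cite{LO}, which goes back to \cite{Tao}.

\begin{lemma}\label{LEM:count}
For $K\ge1$, we have
\begin{align}
\big[\NN\cap\{\min(|n|,|p|)\le K\}\big]&\les K^{\frac12},\label{Ma}\\
\big[\NN\cap\{|n\cdot p|\le K\min(|n|,|p|)\}\big]&\les K^{\frac12},\label{Mb}\\
\big[\NN\cap\{|n\cdot p|\le K\}\big]&\les K^{\frac14}.\label{Mc}
\end{align}
\end{lemma}

\begin{proof}
The set in \eqref{Mc} lies in the union of the first two sets with $K$ replaced by $K^{\frac12}$. It thus suffices to prove \eqref{Ma} and \eqref{Mb}.

By symmetry, assume $|p|\le|n|$. Each fixed $p$ contributes at most $1$, so we may assume $|p|\ge2$. The angle between $n$ and $p$ then lies in $[\frac\pi3,\frac{2\pi}3]$. We may also restrict $n$ to one of twelve sectors of aperture $\frac\pi6$. Call the resulting set $\E$. By the Cauchy--Schwarz inequality, the square of the sum in \eqref{tri} is at most $\|f\|_{\ell^2}^2$ times
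\[
\sum_{\substack{(n,p),(n',p')\in\E\\ n+p=n'+p'}}g(n)h(p)g(n')h(p')
\le\sum_{\substack{(n,p),(n',p')\in\E\\ n+p=n'+p'}}g(n)^2h(p')^2.
\]
It remains to show that there are $O(K)$ choices of $p$ for fixed $n$ and $p'$.

Since $|n\cdot p|\le|n|$, the point $p$ lies in a strip of width $2$ perpendicular to $n$. For \eqref{Ma}, we also have $|p|\le K$, and we are done. For \eqref{Mb}, we have $|(n+p-p')\cdot p'|\le K|p'|$, so $p$ also lies in a strip of width $2K$ perpendicular to $p'$. The angle between $n$ and $p'$ is in $[\frac\pi6,\frac{5\pi}6]$. Hence the two strips have $O(K)$ lattice points in common.
\end{proof}

The next lemma exploits integrability in space.

\begin{lemma}\label{LEM:L1}
For $G\in L^2(\R;L^1(\T^2))$, we have, uniformly in $\om\in\Omega$,
\begin{align}
\|Q_{\le L}P_{\le N}G\|&\les N^\eps(N+L)^{\frac12}\|G\|_{L^2_tL^1_x},\label{D2}\\
\|Q_{\le L}P_{\le N}P_{\Z\om}G\|&\les N^\eps(N+L)^{\frac14}\|G\|_{L^2_tL^1_x}.\label{D1}
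\end{align}
\end{lemma}

\begin{proof}
Let $S\subset\Z^2$ be finite, and let $\psi$ be the Schwartz function with $\ft\psi=\phi^2$. The operator $Q_{\le L}^2P_S$ is the space-time convolution with $L\psi(Lt)\sum_{n\in S}e_n(t,x)$. By Young's inequality,
\begin{equation}\label{TT}
\|Q_{\le L}P_SG\|^2\les\|G\|_{L^2_tL^1_x}^2\sup_{|I|=1/L}\frac1{|I|}\int_I\Big\|\sum_{n\in S}e_n(t,\cdot)\Big\|_{L^\infty_x}dt,
\end{equation}
where $I$ runs over intervals.

Set $D(t)=\sup_y|\sum_{|\ell|\le N}e^{i(\ell y-\ell^2t)}|$. Weyl differencing gives
\[
D(t)^2\les N+\sum_{1\le r\le2N}\min\big(N,|\sin(rt)|^{-1}\big).
\]
The $r$th summand has average $O\big((1+(r|I|)^{-1})\log(2N)\big)$ on any interval $I$. Therefore
\[
\frac1{|I|}\int_ID(t)^2\,dt\les N^\eps(N+|I|^{-1}).
\]
For $S=[-N,N]^2\cap\Z^2$, the integrand in \eqref{TT} is $D(t)^2$, which gives \eqref{D2}. For $S=\{\ell\om:|\ell|\le N\}$, it is at most $D(|\om|^2t)$. A change of variables and the Cauchy--Schwarz inequality then give \eqref{D1}.
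\end{proof}

\subsection{Fourier restriction norm method}
In our notation, $\|u\|_{X^{0,b}}=\|a\|_{H^b_t\ell^2_n}$. We write $X^{0,b}_T$ for the space of restrictions to $[0,T]$, with the quotient norm. We recall two standard estimates.

\begin{lemma}\label{LEM:std}
\textup{(i)} If $u$ has frequencies $|n|\le N$ and modulations $|\tau|\le2L$, then
\[
\|u\|_{L^4(\R\times\T^2)}\les\min\big(N^\eps L^{\frac12},\,N^{\frac12}L^{\frac14}\big)\|u\|.
\]
\textup{(ii)} If $-\frac12<b'\le0\le b\le b'+1$ and $0<T\le1$, then $\|\I F\|_{X^{0,b}_T}\les T^{1-b+b'}\|F\|_{X^{0,b'}_T}$.
\end{lemma}

The two bounds in (i) are Bourgain's $L^4$-estimate \cite{B93} and Bernstein's inequality. For (ii), see \cite{GTV}.

\section{Proof of Proposition \ref{PROP:reg}}\label{SEC:reg}

Extend $u$ by zero outside $[0,T]$, and let $a$ be the corresponding sequence. In this section, constants may depend on $\|u\|_{L^\infty_tL^2_x}$. With $F=B_{\Z^2\times\Z^2}(a,a)$, we have
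\[
i\partial_ta=F+ia(0)\dl_0-ia(T)\dl_T.
\]
Let $\varrho_L$ be the kernel of the multiplier $-(1-\phi(\tau/L))/\tau$. Then $\varrho_L(t)=\varrho_1(Lt)$, and $\varrho_1$ is bounded and rapidly decreasing. Hence
\begin{equation}\label{eqn}
\|Q_{>L}a-\varrho_L*F\|\les L^{-\frac12}.
\end{equation}
By Plancherel's theorem, we also have, for any $G$,
\begin{equation}\label{eqn2}
\|\varrho_L*G\|\les\sum_{L_0\ge L}L_0^{-1}\|Q_{\le L_0}G\|.
\end{equation}
Proposition \ref{PROP:reg} therefore follows from the bound
\begin{equation}\label{goal}
\|Q_{\le L_0}F\|\les L_0^{\frac12+\eps},
\end{equation}
which gives $\|Q_{>L}a\|\les L^{-\frac12+\eps}$.

Set $\Theta(N,L)=\|Q_{>L}P_{\le N}a\|$. Since $|u|^2\in L^2_tL^1_x$, the estimates \eqref{D2}, \eqref{eqn}, and \eqref{eqn2} give the initial bound
\begin{equation}\label{first}
\Theta(N,L)\les\min\Big(1,\ N^\eps\big(N^{\frac12}L^{-1}+L^{-\frac12}\big)\Big).
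\end{equation}

Given $L_0$, we write $\beta(\E)=\|Q_{\le L_0}B_\E(a,a)\|$. For each $n$, the series defining $F_n(t)$ converges absolutely and boundedly, so $\beta$ is countably subadditive over disjoint sets. Moreover, $\beta(\E)\les[\E]$. In particular, \eqref{Mc} yields
\begin{equation}\label{low}
\beta(\E)\les L_0^{\frac14}\qquad\text{if }\E\subset\NN\cap\{|n\cdot p|\le4L_0\}.
\end{equation}

Suppose instead that $|n\cdot p|>4L$ on $\E$ for some $L\ge L_0$. Then $B_\E(Q_{\le L}a,Q_{\le L}a)$ has modulations larger than $4L$, and so
\begin{equation}\label{mod}
Q_{\le L_0}B_\E(a,a)=Q_{\le L_0}\big\{B_\E(Q_{>L}a,a)+B_\E(Q_{\le L}a,Q_{>L}a)\big\}.
\end{equation}
The pairs with $|n\cdot p|>4L_0$ are partitioned by the blocks
\[
\D_{N,L}=\big\{\tfrac N2<\max(|n|,|p|)\le N,\ \ 4L<|n\cdot p|\le8L\big\},\qquad L\ge L_0.
\]
By \eqref{mod},
\begin{equation}\label{block}
\beta(\E)\les[\E]\,\Theta(2N,L)\qquad\text{if }\E\subset\D_{N,L}.
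\end{equation}
Note that $\D_{N,L}$ meets $\NN$ only if $L\le N$.

\subsection{Non-resonant interaction}

\begin{lemma}\label{LEM:nonres}
If $\E\cap\NN=\emptyset$, then $\beta(\E)\les L_0^{\frac12+\eps}$.
\end{lemma}

\begin{proof}
Decomposing dyadically in modulation and using Lemma \ref{LEM:std}\,(i) and \eqref{first}, we obtain
\begin{equation}\label{L4a}
\|(P_{\le N}a)^\sharp\|_{L^4_{t,x}}\les N^\eps\sum_L\min\big(L^{\frac12},N^{\frac12}L^{\frac14}\big)\min\big(1,N^{\frac12}L^{-1}+L^{-\frac12}\big)\les N^{\frac14+\eps}.
\end{equation}
The same bound holds with $Q_{\le L}a$ in place of $a$. By \eqref{sharp} and \eqref{L4a}, the part of $\E$ where $\max(|n|,|p|)\le16L_0$ contributes $O(L_0^{\frac12+\eps})$.

Now consider the part where $\frac N2<\max(|n|,|p|)\le N$, with $N\ge32L_0$. There $|n\cdot p|>\frac N2$, so \eqref{mod} applies with $L=\frac N8$. We argue by duality and use \eqref{sharp}, placing the factor $Q_{>L}a$ in $L^2$ and the other two factors in $L^4$. The dual function has frequencies at most $N$ and modulations at most $2L_0$. This part thus contributes
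\[
\les\Theta(2N,\tfrac N8)\cdot N^{\frac14+\eps}\cdot N^\eps L_0^{\frac12}\les N^{-\frac14+\eps}L_0^{\frac12},
\]
which is summable in $N$.
\end{proof}

\subsection{Resonant interaction}
We begin by improving \eqref{first}. The gain comes from the fact that high frequencies can force low frequencies resonantly only along lines.

\begin{lemma}\label{LEM:second}
We have $\Theta(N,L)\les(NL)^\eps\big(N^{\frac14}L^{-1}+L^{-\frac12}\big)$.
\end{lemma}

\begin{proof}
By \eqref{eqn} and \eqref{eqn2}, it suffices to show that, for all $N_0$ and $L_0$,
\begin{equation}\label{goal2}
\beta(\{|n|\le N_0\})\les(N_0L_0)^\eps\big(N_0^{\frac14}+L_0^{\frac12}\big).
\end{equation}
For $\om\in\Omega$ with $|\om|\le N_0$, let $V_\om=\{p\in\Z^2:|\om\cdot p|<|p|/(2N_0)\}$. These sets are disjoint by \eqref{det}. We split the pairs with $|n|\le N_0$ into two classes.

\medskip\noi
$\bullet$ \textbf{Case 1:} $n\in\Z\om\setminus\{0\}$ and $p\in V_\om$ for some $\om$.

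These pairs produce the orthogonal sum $\sum_\om P_{\le N_0}P_{\Z\om\setminus\{0\}}(u\,\cj{P_{V_\om}u})$. By \eqref{D1}, their contribution is
\[
\les N_0^\eps(N_0+L_0)^{\frac14}\|u\|_{L^\infty_tL^2_x}\Big(\sum_\om\|P_{V_\om}u\|^2\Big)^{\frac12}\les N_0^\eps(N_0+L_0)^{\frac14}.
\]

\medskip\noi
$\bullet$ \textbf{Case 2:} the remaining pairs.

By Lemma \ref{LEM:nonres} and \eqref{low}, we need only consider pairs in some $\NN\cap\D_{N,L}$. For these, $n\ne0$, and hence $|n\cdot p|\ge|p|/(2N_0)$. This implies $L\ges N/N_0$ if $|p|\ge|n|$. If $|p|<|n|$, the same holds because $N\le2N_0$. By \eqref{block}, \eqref{Mc}, and \eqref{first}, the contribution is
\[
\les\sum_N\sum_{N/N_0\les L\le N}N^\eps L^{\frac14}\min\big(1,N^{\frac12}L^{-1}\big)
\les\sum_NN^\eps\min\big(N^{\frac18},N_0^{\frac34}N^{-\frac14}\big)\les N_0^{\frac14+\eps}.
\]
This proves \eqref{goal2}.
\end{proof}

We now isolate the interactions that Lemma \ref{LEM:second} does not control. For $k\in\Z^2$, $\om\in\Omega$, and $j\in\Z$, define
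\begin{align*}
Z(k)&=\big\{m\in\Z^2:0<|m|\le\tfrac1{10}|k|^{\frac13},\ |m\cdot k|\le|k|^{\frac23}\big\},\\
S_\om&=\big\{k\in\Z^2:|\om|\le\tfrac15|k|^{\frac13},\ |\om\cdot k|\le2|k|^{\frac23}\big\},\\
S_{\om,j}&=\{k\in S_\om:\om\cdot k=j\}.
\end{align*}
The sets $S_\om$ are disjoint by \eqref{det}. Moreover,
\begin{equation}\label{strip}
m\in Z(k)\cap\Z\om\quad\Longrightarrow\quad k\in S_\om\ \text{ and }\ k+m\in S_\om.
\end{equation}
Indeed, in this situation $|k|\ge10^3$, $|m|\le10^{-3}|k|$, and $|\om\cdot(k+m)|\le|m\cdot k|+|m|^2\le1.01|k|^{\frac23}$.

Let $\CC=\CC_1\cup\CC_2$, where
\[
\CC_1=\{(n,p):n\in Z(p)\},\qquad\CC_2=\{(n,p):p\in Z(n)\}.
\]
These are disjoint subsets of $\NN$. Set $G=B_\CC(a,a)$.

\begin{lemma}\label{LEM:split}
We have
\begin{equation}\label{FG}
\|Q_{\le L_0}(F-G)\|\les L_0^{\frac12+\eps}
\end{equation}
and
\begin{equation}\label{line}
\|G(t)\|_{\ell^\infty}+\sup_{\om\in\Omega,\ j\ne0}\|G(t)\|_{\ell^2(S_{\om,j})}\les\ind_{[0,T]}(t).
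\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{FG}. By Lemma \ref{LEM:nonres}, \eqref{low}, and \eqref{Mb} with $K=1$, it suffices to treat the sets
\[
\E_{N,L}=\big\{(n,p)\in(\NN\cap\D_{N,L})\setminus\CC:|n\cdot p|>\min(|n|,|p|)\big\}.
\]
For a pair in $\E_{N,L}$, let $k$ be the longer vector and $m$ the shorter one. Then $m\ne0$ and $m\notin Z(k)$, which leaves two possibilities.

If $|m|>\frac1{10}|k|^{\frac13}$, then $L\ges|m|\ges N^{\frac13}$, and we apply \eqref{Mb} with $K\sim LN^{-\frac13}$. Otherwise $|m\cdot k|>|k|^{\frac23}$, so $L\ges N^{\frac23}$, and we apply \eqref{Ma} with $K=N^{\frac13}\les LN^{-\frac13}$. Thus $\E_{N,L}$ is empty unless $N^{\frac13}\les L\le N$, and $[\E_{N,L}]\les L^{\frac12}N^{-\frac16}$. By \eqref{block} and Lemma \ref{LEM:second},
\[
\sum_{N,L}\beta(\E_{N,L})\les\sum_N\sum_{N^{1/3}\les L\le N}N^\eps\big(N^{\frac1{12}}L^{-\frac12}+N^{-\frac16}\big)\les\sum_NN^{-\frac1{12}+\eps}\les1.
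\]

We turn to \eqref{line}. Fix $t$ and drop it from the notation. The $\ell^\infty$-bound is the Cauchy--Schwarz inequality. If $n\in\Z\om'\setminus\{0\}$ with $\om'\in\Omega$, then \eqref{strip} gives
\[
|B_{\CC_1}(a,a)_n|\le\|a\|_{\ell^2}\|a\|_{\ell^2(S_{\om'})}.
\]
Since $j\ne0$, the set $S_{\om,j}$ meets each line $\Z\om'$ at most once. As the sets $S_{\om'}$ are disjoint, we get $\|B_{\CC_1}(a,a)\|_{\ell^2(S_{\om,j})}\le\|a\|_{\ell^2}^2$.

If $n\in S_{\om,j}$, then $Z(n)\subset\Z\om$ by \eqref{strip} and the same disjointness. Hence
\[
|B_{\CC_2}(a,a)_n|\le\|a\|_{\ell^2}\|a\|_{\ell^2(n+\Z\om)}.
\]
The lines $n+\Z\om$, $n\in S_{\om,j}$, are disjoint. So $\|B_{\CC_2}(a,a)\|_{\ell^2(S_{\om,j})}\le\|a\|_{\ell^2}^2$ as well.
\end{proof}

The next lemma, together with \eqref{FG}, gives \eqref{goal} and completes the proof of Proposition~\ref{PROP:reg}.

\begin{lemma}
We have $\|Q_{\le L_0}G\|\les L_0^{\frac14}$.
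\end{lemma}

\begin{proof}
A pair in $\CC$ consists of vectors $k$ and $m=\ell\om\in Z(k)$, in some order. With $j=\om\cdot k$, it follows from \eqref{strip} that
\[
n\cdot p=\ell j,\qquad k\in S_{\om,j},\qquad k+m\in S_{\om,j'},\quad\text{where }j'=j+\ell|\om|^2.
\]

The pairs with $j'=0$ form a set $\E$ with $[\E]\les1$. Indeed, they satisfy $(k+m)\cdot m=0$. Taking $k+m$ and $-m$ as new variables, whose sum is $k$, we may apply \eqref{Mc} with $K=1$. Among the other pairs, those with $|\ell j|\le4L_0$ are covered by \eqref{low}. It remains to sum over $L\ge L_0$ the contributions of
\[
\E_L=\{(n,p)\in\CC:4L<|\ell j|\le8L,\ j'\ne0\}.
\]

We use \eqref{mod} and write $Q_{>L}a=h+h'$ with $h=\varrho_L*G$. By \eqref{eqn}, \eqref{eqn2}, and \eqref{FG}, we have $\|h'\|\les L^{-\frac12+\eps}$. Since $[\E_L]\les L^{\frac14}$ by \eqref{Mc}, the contribution of $h'$ is $O(L^{-\frac14+\eps})$.

As for $h$, the bound \eqref{line} gives
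\begin{equation}\label{hline}
\|h(t)\|_{\ell^\infty}+\sup_{\om,\ j\ne0}\|h(t)\|_{\ell^2(S_{\om,j})}\les\kappa(t):=(|\varrho_L|*\ind_{[0,T]})(t),
\end{equation}
and $\|\kappa\|_{L^2}\les L^{-1}$. Fix $t$. By duality and the Cauchy--Schwarz inequality in $k$, the $\ell^2$-norms of $B_{\E_L}(h,a)(t)$ and $B_{\E_L}(Q_{\le L}a,h)(t)$ are controlled by sums of the form
\[
\Sigma=\sum_{\om\in\Omega}\ \sum_{\substack{0<|\ell j|\le8L\\ j'\ne0}}|x_{\ell\om}|\,\|y\|_{\ell^2(S_{\om,j})}\|z\|_{\ell^2(S_{\om,j'})}.
\]
Here one of the sequences $x,y,z$ is $h(t)$, and the other two are $O(1)$ in $\ell^2$.

Bound the factor containing $h(t)$ by \eqref{hline}. For each $\om$ there are $O(L^{1+\eps})$ pairs $(\ell,j)$, and any two of $\ell,j,j'$ determine the pair. By the Cauchy--Schwarz inequality, the inner sum is therefore at most $CL^{\frac12+\eps}\kappa(t)$ times the product of two of the three norms
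\[
\|x\|_{\ell^2(\Z\om\setminus\{0\})},\qquad\|y\|_{\ell^2(S_\om)},\qquad\|z\|_{\ell^2(S_\om)},
\]
namely those not involving $h(t)$. Both are square summable in $\om$, so $\Sigma\les L^{\frac12+\eps}\kappa(t)$. The contribution of $h$ is thus $O(L^{-\frac12+\eps})$. We conclude that $\beta(\E_L)\les L^{-\frac14+\eps}$, which is summable.
\end{proof}

\section{Unconditional well-posedness of the quadratic NLS}

To use Proposition \ref{PROP:reg}, we need a version of the bilinear estimate of \cite{LO} with $b<\frac12$.

\begin{lemma}\label{LEM:bilin}
For $b>\frac13$, we have $\|u\cj v\|_{X^{0,-b}}\les\|u\|_{X^{0,b}}\|v\|_{X^{0,b}}$ on $\R\times\T^2$.
\end{lemma}

\begin{proof}
By duality and a dyadic decomposition in modulation, it suffices to show that
\[
\bigg|\int u_1\cj{u_2}\,\cj{u_3}\,dx\,dt\bigg|\les(L_1L_2L_3)^{\frac13+\eps}
\]
when $\|u_j\|=1$ and $u_j$ has modulations $|\tau|\le2L_j$. Denote the $L_j$ in increasing order by $L_{\min},L_{\rm med},L_{\max}$. Only pairs with $|n\cdot p|\le3L_{\max}$ contribute.

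For the pairs in $\NN$, we use \eqref{Mc} at each time and place the factor of lowest modulation in $L^\infty_tL^2_x$ by Bernstein's inequality. This gives $L_{\max}^{1/4}L_{\min}^{1/2}$. For the other pairs, all frequencies are $O(L_{\max})$, and \eqref{sharp} with Lemma \ref{LEM:std}\,(i) gives $L_{\max}^\eps(L_{\min}L_{\rm med})^{1/2}$. Both bounds are sufficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}\,(i)]
Let $u$ and $v$ be weak solutions on $[0,T]\times\T^2$ with the same datum. Weak solutions can be restarted at any time, so we may assume $T\le1$. By Proposition \ref{PROP:reg}, $u$ and $v$ belong to $X_T^{0,2/5}$. Applying Lemma \ref{LEM:std}\,(ii) and Lemma \ref{LEM:bilin} to
\[
u-v=\I\big((u-v)\cj u+v\,\cj{(u-v)}\big),
\]
we find that, for $0<\dl\le T$,
\[
\|u-v\|_{X^{0,2/5}_\dl}\les\dl^{\frac15}\Big(\|u\|_{X^{0,2/5}_T}+\|v\|_{X^{0,2/5}_T}\Big)\|u-v\|_{X^{0,2/5}_\dl}.
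\]
Hence $u=v$ on $[0,\dl]$ for small $\dl$. Repeating the argument with the same $\dl$ gives $u=v$ on $[0,T]$.

Existence and continuous dependence are given by \cite[Theorem 1.1]{LO} and its proof by contraction. The case $d=1$ follows by considering functions independent of $x_2$, a property that the flow preserves by uniqueness.
\end{proof}

\section{Non-uniqueness for the quadratic NLS}\label{SEC:non}

In this section, we prove Theorem \ref{THM:main}\,(ii). Let $d\ge3$, $0<T\le1$, and $\LL=i\partial_t+\Delta$. All functions are defined on $[0,T]\times\T^d$. By a \emph{polynomial} we mean a trigonometric polynomial in $x$ with coefficients in $C^\infty([0,T])$.

\subsection{Subsolutions}
Let $W$ be the Banach algebra of continuous functions with
\[
\|u\|_W=\sum_{n\in\Z^d}\sup_t|\ft u(t,n)|<\infty.
\]
In case (A), set $Y=W$. In case (B), set $Y=C_tL^2_x\cap L^3_{t,x}$, with the maximum of the two norms. In both cases, $e^{it\Delta}u_0\in Y$, polynomials are dense in $Y$, and $\|u\|_{C_tL^2_x}\le\|u\|_Y\le\|u\|_W$. We also have
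\begin{equation}\label{Ybil}
\|\I(u\cj v)\|_Y\les
\begin{cases}
T\|u\|_W\|v\|_W&\text{in case (A)},\\
\|u\|_{L^3_{t,x}}\|v\|_{L^3_{t,x}}&\text{in case (B)}.
\end{cases}
\end{equation}
The second bound follows from \eqref{L3}, its dual, and the Christ--Kiselev lemma \cite{CK}. By contraction, \eqref{qNLS} has a solution $v\in Y$ for all small $T$. We fix such a $T$.

\begin{lemma}\label{LEM:stab}
Given $M,\dl>0$, there is $\dl'>0$ with the following property. If $\|\wt u\|_Y\le M$ and $\|\rho\|_Y\le\dl'$, then the equation
\begin{equation}\label{zeq}
z=\rho+\I\big(2\Re(\wt u\,\cj z)+|z|^2\big)
\end{equation}
has a solution with $\|z\|_Y\le\dl$.
\end{lemma}

\begin{proof}
Split $[0,T]$ into $O_M(1)$ intervals that are short in case (A), and on which $\wt u$ is small in $L^3_{t,x}$ in case (B). Using \eqref{Ybil} on these intervals in succession, we see that the real-linear map $z\mapsto z-\I(2\Re(\wt u\,\cj z))$ has an inverse on $Y$ of norm $O_M(1)$. Then \eqref{zeq} is solved by contraction in a small ball.
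\end{proof}

Call a polynomial $A$ \emph{elementary} if it vanishes for $t$ near $0$ and $\om\cdot\nabla A=0$ for some $\om\in\Z^d\setminus\{0\}$. Call $R$ \emph{admissible} if
\begin{equation}\label{adm}
R=r(t)+\sum_{\nu=1}^k|A_\nu|^2
\end{equation}
for some $k\ge0$, where the $A_\nu$ are elementary, $r\in C^\infty([0,T])$, and $r>0$ on $(0,T]$ with $r(0)=0$. A \emph{subsolution} is a pair $(u,R)$ such that $u\in Y$, $R$ is admissible, and
\begin{equation}\label{sub}
u=e^{it\Delta}u_0+\I(|u|^2+R).
\end{equation}

\subsection{The iteration step}

\begin{proposition}\label{PROP:step}
Given a subsolution $(u,R)$ and $\dl>0$, there is a subsolution $(u',R')$ such that
\[
\|R'\|_{C_tL^1_x}\le\dl,\qquad\|u'-u\|_{C_tL^2_x}\le\|R\|_{C_tL^1_x}^{\frac12}+\dl,\qquad\|u'-u\|_{C_tH^{-1}_x}\le\dl.
\]
\end{proposition}

\begin{proof}
Write $R$ as in \eqref{adm}. Since $r(0)=0$, there is a smooth $\chi(t)$ with $0\le\chi<1$, vanishing near $0$, such that $r_1:=(1-\chi^2)r\le\dl$. Then $A_0=\chi\sqrt r$ is elementary, and
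\[
R=r_1+\sum_{\nu=0}^k|A_\nu|^2.
\]
Choose $\om_\nu\in\Z^d\setminus\{0\}$ with $\om_\nu\cdot\nabla A_\nu=0$. Choose also a smooth $\eta(t)$ with $0\le\eta\le1$, vanishing near $0$ and equal to $1$ on the supports of all the $A_\nu$. Let $c_0>0$ be a lower bound for $r_1$ on the support of $\eta$.

The construction depends on a polynomial $U$ close to $u$ in $Y$ and on two large integers $J$ and $\lambda$. The integer $\lambda$ is chosen last. Below, $C$ depends only on the $A_\nu$.

\medskip\noi
$\bullet$ \textbf{Step 1:} the waves.

For $0\le\nu\le k$ and $1\le j\le J$, pick distinct odd positive integers $\kappa_{\nu,j}$, and set
\[
n_{\nu,j}=\lambda^{\kappa_{\nu,j}}\om_\nu,\qquad w=\frac1{\sqrt J}\sum_{\nu=0}^k\sum_{j=1}^JA_\nu e_{n_{\nu,j}}.
\]
For large $\lambda$, the summands have disjoint spatial frequencies. Hence
\begin{equation}\label{wL2}
\|w(t)\|_{L^2}^2=\sum_\nu\|A_\nu(t)\|_{L^2}^2\le\|R(t)\|_{L^1},\qquad\lim_{\lambda\to\infty}\|w\|_{C_tH^{-1}_x}=0.
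\end{equation}
Clearly $\|w\|_W\le C\sqrt J$. For each $\nu$ and $\lambda\ge3$, the equation $n_{\nu,j_1}+n_{\nu,j_2}=n_{\nu,j_3}+n_{\nu,j_4}$ has only the trivial solutions, so $\|w(t)\|_{L^4}\le C$. Thus
\begin{equation}\label{wY}
\|w\|_Y\le M_J:=\begin{cases}C\sqrt J&\text{in case (A)},\\ C&\text{in case (B)}.\end{cases}
\end{equation}
Since $\om_\nu\cdot\nabla A_\nu=0$, we have $\LL(A_\nu e_{n_{\nu,j}})=(\LL A_\nu)e_{n_{\nu,j}}$. Therefore
\begin{equation}\label{res}
\LL w-w\cj U=\frac1{\sqrt J}\sum_{\nu,j}\sum_mg_{\nu,m}(t)e^{im\cdot x}e_{n_{\nu,j}},
\end{equation}
where $\sum_mg_{\nu,m}(t)e^{im\cdot x}=\LL A_\nu-A_\nu\cj U$. We keep only the finitely many pairs $(\nu,m)$ with $g_{\nu,m}\not\equiv0$.

\medskip\noi
$\bullet$ \textbf{Step 2:} the new forcing term.

Set
\[
\mu_{\nu,m}=\frac4{\sqrt J}\sup_t|g_{\nu,m}(t)|,\qquad\gamma_{\nu,m}(t)=\frac{g_{\nu,m}(t)}{\sqrt J\,\mu_{\nu,m}},
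\]
so that $|\gamma_{\nu,m}|\le\frac14$. Define the Riesz products
\[
\Pi_{\nu,m}=\mu_{\nu,m}\,\eta^2\prod_{j=1}^J\Big(1+2\Re\big(\gamma_{\nu,m}e^{im\cdot x}e_{n_{\nu,j}}\big)\Big).
\]
For $|\zeta|=1$ and $|\gamma|\le\frac14$, we have
\[
1+2\Re(\gamma\zeta)=|\sigma+\sigma^{-1}\gamma\zeta|^2,\qquad\text{where }\sigma=\Big(\tfrac12+\tfrac12\sqrt{1-4|\gamma|^2}\Big)^{\frac12}
\]
depends smoothly on $\gamma$. Hence $\Pi_{\nu,m}=|A'_{\nu,m}|^2$ for a polynomial $A'_{\nu,m}$ that vanishes near $t=0$ and has its frequencies in $\Z m+\Z\om_\nu$. As $d\ge3$, some nonzero integer vector is orthogonal to both $m$ and $\om_\nu$. So $A'_{\nu,m}$ is elementary. This is the only place where the assumption $d\ge3$ is needed.

We have $\mu:=\sum_{\nu,m}\mu_{\nu,m}\le CJ^{-\frac12}(1+\|U\|_W)$. Provided that
\begin{equation}\label{cond1}
CJ^{-\frac12}(1+\|U\|_W)<c_0,
\end{equation}
the function
\[
R'=(r_1-\mu\eta^2)+\sum_{\nu,m}\Pi_{\nu,m}
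\]
is admissible. For large $\lambda$, the spatial mean of $\Pi_{\nu,m}$ is $\mu_{\nu,m}\eta^2$. Since $R'\ge0$, it follows that $\|R'(t)\|_{L^1}=r_1(t)\le\dl$.

\medskip\noi
$\bullet$ \textbf{Step 3:} the error is non-resonant.

Let $\wt u=u+w$. From \eqref{sub} and \eqref{res}, we obtain
\begin{equation}\label{err}
\LL\wt u-|\wt u|^2-R'=-2\Re\big((u-U)\cj w\big)-E,
\end{equation}
where
\[
E=U\cj w+\Big(|w|^2-\sum_\nu|A_\nu|^2\Big)+\sum_{\nu,m}\bigg(\Pi_{\nu,m}-\mu_{\nu,m}\eta^2-\frac1{\sqrt J}\sum_jg_{\nu,m}e^{im\cdot x}e_{n_{\nu,j}}\bigg).
\]
We claim that, for fixed $U$ and $J$,
\begin{equation}\label{Esmall}
\lim_{\lambda\to\infty}\|\I E\|_W=0.
\end{equation}

Write $\alpha=(\nu,j)$ and $\om_\alpha=\om_\nu$. After expansion, $E$ is a finite sum of terms
\[
c(t)e^{iq\cdot x}\prod_\alpha e_{n_\alpha}^{s_\alpha},\qquad s_\alpha\in\{0,\pm1\},
\]
where the smooth function $c$, the vector $q$, and the $s_\alpha$ do not depend on $\lambda$. The operator $\I$ maps such a term to
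\[
-ie_\xi\int_0^tc(t')e^{it'\Phi}\,dt',\qquad\text{where }\ \xi=q+\sum_\alpha s_\alpha n_\alpha,\quad\Phi=|\xi|^2-\sum_\alpha s_\alpha|n_\alpha|^2.
\]
By integration by parts, it suffices to check that the polynomial $\Phi(\lambda)$ is not constant.

Since $\eta^2g_{\nu,m}=g_{\nu,m}$, the terms subtracted from $\Pi_{\nu,m}$ in $E$ are exactly those in which all $s_\alpha$ vanish, or in which the only nonzero $s_\alpha$ equals $+1$. Hence every term of $E$ is of one of the following two types.

\smallskip\noi
$\circ$ One $s_\alpha$ equals $-1$, at most one equals $+1$, and the others vanish. Since the exponents are odd and distinct, the coefficient of $\lambda^{2\kappa_\alpha}$ in $\Phi$ is $2|\om_\alpha|^2\ne0$.

\smallskip\noi
$\circ$ The term comes from some $\Pi_{\nu,m}$, and at least two $s_\alpha$ are nonzero. Among these indices, let $\alpha$ and $\alpha'$ have the two largest exponents. The coefficient of $\lambda^{\kappa_\alpha+\kappa_{\alpha'}}$ in $\Phi$ is $2s_\alpha s_{\alpha'}|\om_\nu|^2\ne0$.

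\smallskip\noi
This proves \eqref{Esmall}.

\medskip\noi
$\bullet$ \textbf{Step 4:} choice of the parameters.

By \eqref{err} and $w(0)=0$, the pair $(\wt u+z,R')$ is a subsolution if $z\in Y$ solves \eqref{zeq} with
\[
\rho=\I\big(2\Re((u-U)\cj w)+E\big).
\]
By \eqref{Ybil} and \eqref{wY},
\[
\|\wt u\|_Y\le\|u\|_Y+M_J,\qquad\|\rho\|_Y\les M_J\|u-U\|_Y+\|\I E\|_W.
\]
Let $\dl'$ be given by Lemma \ref{LEM:stab} for $M=\|u\|_Y+M_J$ and $\dl/2$.

In case (A), first choose $J$ so that \eqref{cond1} holds whenever $\|u-U\|_W\le1$. Then choose such a $U$ with $M_J\|u-U\|_Y\ll\dl'$. In case (B), $M_J$ and $\dl'$ do not depend on $J$. So we first choose $U$ with $M_J\|u-U\|_Y\ll\dl'$, and then $J$ so that \eqref{cond1} holds.

In both cases, \eqref{Esmall} gives $\|\rho\|_Y\le\dl'$ for large $\lambda$, and we obtain $z$ with $\|z\|_Y\le\dl/2$. By \eqref{wL2}, $u'=u+w+z$ satisfies the required bounds once $\lambda$ is large enough.
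\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}\,(ii)]
For small $\theta>0$, apply Lemma \ref{LEM:stab} with $\wt u=v$ and $\rho=\I(\theta t)$. This gives subsolutions $(v^\theta,\theta t)$ with $v^\theta\to v$ in $Y$ as $\theta\to0$. Since the forcing term is nonzero, $v^\theta\ne v$. Choose $0<\dl\le\theta$ with $2\dl<\|v^\theta-v\|_{C_tH^{-1}_x}$.

Starting from $(u^{(0)},R^{(0)})=(v^\theta,\theta t)$, define $(u^{(q+1)},R^{(q+1)})$ by applying Proposition \ref{PROP:step} to $(u^{(q)},R^{(q)})$ with $4^{-q}\dl$ in place of $\dl$. Then $R^{(q)}\to0$ in $C_tL^1_x$, and $u^{(q)}$ converges in $C_tL^2_x$ to some $u$. Passing to the limit in \eqref{sub} in $C_tH^{-d}_x$, we see that $u$ is a weak solution with datum $u_0$. Moreover,
\[
\|u-v^\theta\|_{C_tH^{-1}_x}\le2\dl,\qquad\|u-v^\theta\|_{C_tL^2_x}\les\theta^{\frac12}.
\]
The first bound shows that $u\ne v$. The second shows that $u\to v$ in $C_tL^2_x$ as $\theta\to0$. Hence there are infinitely many distinct solutions, and they accumulate at $v$.
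\end{proof}

\end{document}
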